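\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Gal}[2]{\mathrm{Gal}(\mathscr{D}_{#1},{#1},{#2})}
\newcommand{\cc}{{}^\smallfrown}
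\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{Galvin's property can fail everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of $\mathsf{ZFC}$ in which Galvin's property fails at every regular uncountable cardinal. This answers a question of Benhamou, Garti and Poveda. The large cardinal assumption is weaker than a $(\kappa+3)$-strong cardinal. Starting from a Mahlo cardinal, we also force Galvin's property to fail at a weakly inaccessible cardinal, which answers a question of Garti.
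\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The club filter on a regular uncountable cardinal $\lambda$ is never $\lambda^+$-complete. Galvin discovered that cardinal arithmetic restores a trace of the missing completeness: if $\lambda^{<\lambda}=\lambda$, then among any $\lambda^+$ clubs of $\lambda$ there are $\lambda$ many whose intersection is again a club \cite{BHM}. When this conclusion is true, one says that \emph{Galvin's property holds at $\lambda$}. Abraham and Shelah \cite{AS} showed that it is not a theorem of $\mathsf{ZFC}$. Over a model of $\mathsf{GCH}$, they forced it to fail at the successor of any given regular cardinal.

Successors of singular cardinals are harder. By Galvin's theorem, a failure at the successor of a strong limit singular cardinal violates the Singular Cardinal Hypothesis, so large cardinals must be involved. This case was treated in \cite{BGP}, in the following global form.

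\begin{theorem*}[Benhamou--Garti--Poveda]
Relative to a supercompact cardinal, it is consistent that Galvin's property fails at $\aleph_{4\cdot\xi+1}$ for every ordinal $\xi$, and so at the successor of every singular cardinal.
\end{theorem*}

Benhamou, Garti, Gitik and Poveda \cite{BGGP} later obtained the failure at all successors of singular cardinals from a $(\kappa+3)$-strong cardinal. They also pointed out difficulties in getting infinitely many consecutive failures out of Prikry-type forcing. Neither theorem reaches the double successor of a singular cardinal. The first open problem of \cite{BGP} asks whether all the gaps can be closed.

\begin{question*}
Can Galvin's property fail at all regular uncountable cardinals at once?
\end{question*}

Our main result is that it can. Call a $(\kappa,\kappa^{++})$-extender $E$ \emph{strong} if $\cH(\kappa^{++})\s\Ult(V,E)$. A sequence of extenders is \emph{Mitchell increasing} if each of them belongs to the ultrapower by every later one.

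\begin{thmA}
Assume $\mathsf{GCH}$, and suppose that there is a Mitchell increasing sequence of strong $(\kappa,\kappa^{++})$-extenders of length $\kappa^+$. Then some rank initial segment of a forcing extension is a model of $\mathsf{ZFC}$ in which Galvin's property fails at every regular uncountable cardinal, and $2^\mu=\mu^{++}$ for every infinite cardinal $\mu$.
\end{thmA}

The hypothesis is strictly weaker than $\mathsf{GCH}$ with a $(\kappa+3)$-strong cardinal (Proposition~\ref{hypothesis}). So Theorem~A improves the global theorem of \cite{BGGP} in both its assumption and its conclusion. The witnessing families are as large as the cardinal arithmetic of the model permits, because any $(2^\mu)^+$ clubs of $\mu^+$ include $\mu^+$ many whose intersection is a club \cite[\S2]{Garti}.

\smallskip

The outline of the construction comes from the models where $\mathsf{GCH}$ fails everywhere, due to Foreman and Woodin \cite{FW}, Woodin (unpublished) and Merimovich \cite{Mer}, and from Cummings' work \cite{Cum}. A preparation makes Galvin's property fail at $\alpha^+$ and $\alpha^{++}$ for each Mahlo $\alpha\leq\kappa$. Radin forcing then adds a club of former Mahlo cardinals. Between consecutive points $\alpha<\beta$ of this club we collapse $\beta$ to $\alpha^{+3}$ and add $\beta^+$ many Abraham--Shelah clubs to $\alpha^{+3}$. As in \cite{Mer}, the interleaved posets are computed in an inner model, and they are larger than the point $\beta$ that they collapse.

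Two difficulties have to be overcome. The first concerns guiding generics. These are usually transferred from a normal ultrapower, but the Abraham--Shelah poset that we interleave is not closed enough for that. We transfer only its pure part, and take its Cohen part from coordinates of the preparation that the ultrapower does not see. The second difficulty is that the resulting $\kappa^+$ many guiding generics need not cohere, so their representing functions cannot be expected to glue together. We therefore use a Radin forcing whose constraints are open sets of conditions, in place of single conditions. Section~\ref{SecRadin} develops this forcing from scratch, and Section~\ref{SecGlobal} proves Theorem~A.

\smallskip

A model as in Theorem~A cannot contain a strongly inaccessible cardinal, and ours has no weakly inaccessible one either. That leaves the following problem of Garti \cite[Question~2.11]{Garti}, which is repeated in \cite{BGP} and listed as open in \cite{BMS}.

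\begin{question*}
Can Galvin's property fail at a weakly inaccessible cardinal?
\end{question*}

Section~\ref{SecInacc} gives a positive answer.

\begin{thmB}
Assume $\mathsf{GCH}$, let $\lambda$ be Mahlo and let $\theta$ be a cardinal with $\cf(\theta)>\lambda$. In a cofinality-preserving extension, $\lambda$ is weakly Mahlo, $2^\lambda=\theta$, and there are $\theta$ clubs of $\lambda$ such that any $\lambda$ many of them have bounded intersection.
\end{thmB}

Some remaining questions are collected in Section~\ref{SecOpen}. Like \cite{BGP}, we follow the Jerusalem convention, so $p\leq q$ means that $q$ is the stronger condition.

\section{Preliminaries}

\subsection{Notations}
We write $\cH(\mu)$ for the collection of sets of hereditary size ${<}\mu$. A poset is \emph{$\mu$-closed} if increasing sequences of length ${<}\mu$ have upper bounds. It is \emph{$\mu$-linked} if it is the union of $\mu$ many sets of pairwise compatible conditions. In every outer model, the antichains of a $\mu$-linked poset have size at most $|\mu|$.

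A set $P$ of conditions is \emph{open} if it is closed under strengthening. In that case $P^\perp$ is the set of conditions with no extension in $P$, and $P\cup P^\perp$ is dense open. A preorder is \emph{separative} if $p\leq q$ whenever every extension of $q$ is compatible with $p$.

We use the basic theory of extenders, Easton iterations and lifted embeddings as presented in \cite{CumHB}. We shall also need these three facts.
\begin{itemize}
\item If $\theta\leq\mu=\mu^{<\theta}$ and $|I|\leq 2^\mu$, then there are $\mu$ functions from $I$ to $\mu$ such that each partial function from $I$ to $\mu$ of size ${<}\theta$ is contained in one of them (Engelking--Kar\l owicz \cite{EK}).
\item The \emph{term forcing} of $\bP*\dot{\bQ}$ consists of the $\bP$-names for conditions in $\dot\bQ$, where $\sigma\leq\tau$ if this is forced by every condition. Its product with $\bP$ projects onto $\bP*\dot\bQ$. It is $\mu$-closed if $\dot\bQ$ is forced to be $\mu$-closed (Laver; see \cite[\S22]{CumHB}).
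\item If an inner model $N$ is closed under $\kappa$-sequences, $\bP\in N$ is $\kappa^+$-cc and $G\s\bP$ is $V$-generic, then $N[G]$ is closed under $\kappa$-sequences in $V[G]$ \cite[\S8]{CumHB}.
\end{itemize}

\subsection{Clubs and non-Galvin sequences}
Let $\lambda$ be regular and uncountable, and let $\mathscr{D}_\lambda$ be its club filter. The principle $\Gal{\lambda}{\theta}$ says that any $\theta$ members of $\mathscr D_\lambda$ include $\lambda$ many whose intersection is in $\mathscr D_\lambda$. Galvin's property at $\lambda$ is $\Gal{\lambda}{\lambda^+}$.

\begin{definition}
A sequence $\langle C_i\mid i\in I\rangle$ of clubs of $\lambda$, indexed by a set of ordinals, is \emph{non-Galvin} if $|\{i\in I\mid C\s C_i\}|<\lambda$ for every club $C\s\lambda$.
\end{definition}

If $|I|>\lambda$, such a sequence has $|I|$ distinct entries and refutes $\Gal{\lambda}{|I|}$. The first clause of the next lemma is from \cite{BGP}.

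\begin{lemma}\label{preserve}
\begin{enumerate}
\item[$(\aleph)$] A non-Galvin sequence at $\lambda$ remains so after any forcing that is $\lambda$-cc or adds no subsets of $\lambda$.
\item[$(\beth)$] A non-Galvin sequence is non-Galvin in every inner model to which it belongs.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(\aleph)$, each new club of $\lambda$ contains an old one. In $(\beth)$, a club $C$ of the inner model is a club, so $\{i\mid C\s C_i\}$ has order type ${<}\lambda$.
\end{proof}

\subsection{Forcing preliminaries}\label{SecAS}
This subsection reviews the poset of Abraham and Shelah. The results are in essence those of \cite[\S1]{AS}. We give proofs because we need Lemma~\ref{reduction} in a specific form, and under local arithmetic assumptions.

Fix a regular $\nu$ with $\nu^{<\nu}=\nu$. Let $\bC$ be the poset of partial functions from $\nu$ to $2$ of size ${<}\nu$. Let $\Add(\nu,I)$ be the ${<}\nu$-support product of copies of $\bC$, with $a(i)=\emptyset$ outside the support of $a$.

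A \emph{club term} is a $\bC$-name $\tau$, coded by a subset of $\bC\times\gamma$ for some $\gamma<\nu^+$, which is forced to be a closed bounded subset of $\nu^+$ with no ground model subset of size $\nu$. The last requirement means that $|\{\gamma\mid e\Vdash\gamma\in\tau\}|<\nu$ for every $e\in\bC$. Club terms are closed under adding one point. They are also closed under \emph{mixing}, which forms the name ``$\tau'$ if $e$ is in the generic filter, and $\tau$ otherwise''.

\begin{definition}[Abraham--Shelah]\label{ASdef}
A condition in $\bS(\nu,I)$ is a pair $(a,r)$, where $a\in\Add(\nu,I)$ and $r$ is a function from a subset of $I$ of size ${\leq}\nu$ to the club terms. Put $(a,r)\leq(a',r')$ if $a\leq a'$, $\dom(r)\s\dom(r')$, and $a'(i)$ forces that $r'(i)$ end-extends $r(i)$ for each $i\in\dom(r)$.

The \emph{pure part} $\bS^{\rm pr}(\nu,I)$ is the set of second coordinates, with $r\leq r'$ if $(\emptyset,r)\leq(\emptyset,r')$.
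\end{definition}

A generic filter induces an $\Add(\nu,I)$-generic $c$, which we call its \emph{Cohen part}. It also gives clubs $C_i\s\nu^+$ for $i\in I$, where $C_i$ is the union of the interpretations of the terms $r(i)$.

Both posets are $\nu$-closed. Indeed, given an increasing sequence of length ${<}\nu$, let $a$ be the union of its first coordinates. Let $r(i)$ name the closure of the union of the terms at $i$ if $a(i)$ is in the generic filter, and $\emptyset$ otherwise. A ground model subset of $r(i)$ of size $\nu$ would have an initial segment of size $\nu$ inside one of the earlier terms. So $r(i)$ is a club term.

Let $\bZ$ be a poset and let $D\s\bS(\nu,I)\times\bZ$ be dense open. We say that $(r,z)\in\bS^{\rm pr}(\nu,I)\times\bZ$ \emph{reduces} $D$ if $\{a\mid (a,r,z)\in D\}$ is dense in $\Add(\nu,I)$.

\begin{lemma}[Reduction]\label{reduction}
Suppose that $\bZ$ is $\nu^+$-closed and that $D_\zeta\s\bS(\nu,I)\times\bZ$ is dense open for $\zeta<\nu$. Then the pairs that reduce every $D_\zeta$ are dense in $\bS^{\rm pr}(\nu,I)\times\bZ$.
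\end{lemma}
\begin{proof}
Fix $(r_0,z_0)$. For a large $\chi$, take $M\prec\cH(\chi)$ of size $\nu$ that contains all the data, includes $\nu$ and is closed under ${<}\nu$-sequences. Write $I\cap M$ as an increasing union $\bigcup_{\xi<\nu}J_\xi$ of sets of size ${<}\nu$. Let $\langle(a_\xi,\zeta_\xi)\mid\xi<\nu\rangle$ list $(\Add(\nu,I)\cap M)\times\nu$.

For $\xi<\nu$ we define increasing pairs $(r_\xi,z_\xi)\in M$, increasing ordinals $\rho_\xi<\nu$, and increasing ordinals $\delta_\xi\in M\cap\nu^+$ such that every term of $r_\xi$ is forced to be a subset of $\delta_\xi+1$. At limit steps take closures of unions, and an upper bound in $\bZ$. The step from $\xi$ to $\xi+1$ takes place in $M$, as follows.
\begin{enumerate}
\item Add the point $\delta_\xi+1$ to every term of $r_\xi$, obtaining $r^+_\xi$.
\item Extend $(a_\xi,r_\xi^+,z_\xi)$ to some $(a'_\xi,r'_\xi,z_{\xi+1})\in D_{\zeta_\xi}$.
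\item Pick $\rho_\xi$ above the domains of all the $a'_\xi(i)$. Strengthen $a'_\xi$ so that $a'_\xi(i)(\rho_\xi)=1$ for every $i\in J_\xi$.
\item For $i\in\dom(r_\xi)$, let $r_{\xi+1}(i)$ be $r'_\xi(i)$ if $a'_\xi(i)$ is in the generic filter, and $r_\xi(i)$ otherwise. On the rest of $\dom(r'_\xi)$, let $r_{\xi+1}$ agree with $r'_\xi$.
\end{enumerate}
Then $r_\xi\leq r_{\xi+1}$ and $(a'_\xi,r'_\xi)\leq(a'_\xi,r_{\xi+1})$. At the end, let $z$ bound all the $z_\xi$, and let $r(i)$ name the closure of $\bigcup_{\xi}r_\xi(i)$. By (1), whenever $i\in\dom(r_\xi)$ it is forced that
\begin{equation}\label{agree}
r(i)\cap(\delta_\xi+1)=r_\xi(i).
\end{equation}

We check that $r(i)$ is a club term. Let $e\in\bC$ and $x:=\{\gamma\mid e\Vdash\gamma\in r(i)\}$. Choose $\xi_0$ with $i\in J_{\xi_0}\cap\dom(r_{\xi_0})$ and $\dom(e)\s\rho_{\xi_0}$. Given $\xi_1\in(\xi_0,\nu)$, extend $e$ by the value $0$ at $\rho_\xi$ for all $\xi\in[\xi_0,\xi_1)$. By (3) and (4), this extension forces $r_{\xi_1}(i)=r_{\xi_0}(i)$. By \eqref{agree}, $x$ is then disjoint from $(\delta_{\xi_0},\delta_{\xi_1}]$. So $e$ forces all of $x$, except possibly $\sup_\xi\delta_\xi$, into $r_{\xi_0}(i)$. Hence $|x|<\nu$.

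Finally, let $a\in\Add(\nu,I)$ and $\zeta<\nu$. Find $\xi$ with $(a_\xi,\zeta_\xi)=(a\res M,\zeta)$. The support of $a'_\xi$ is included in $M$, so $a'_\xi$ is compatible with $a$. Moreover $(a'_\xi,r,z)\in D_\zeta$.
\end{proof}

\begin{proposition}\label{ASprop}
Let $G\s\bS(\nu,I)$ be $V$-generic, with Cohen part $c$.
\begin{enumerate}
\item[$(\aleph)$] If $\mu$ is infinite, $\mu^\nu=\mu$ and $|I|\leq2^\mu$, then $\bS(\nu,I)$ is $\mu$-linked.
\item[$(\beth)$] Every $\nu$-sequence of ordinals in $V[G]$ lies in $V[c]$. In particular, $\nu^+$ is preserved.
\item[$(\gimel)$] The sequence $\langle C_i\mid i\in I\rangle$ is non-Galvin in $V[G]$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(\aleph)$: A condition amounts to a partial function of size ${\leq}\nu$ from $I$ to a set of size $2^\nu\leq\mu$. Conditions that agree on their common domain are compatible, so the Engelking--Kar\l owicz theorem applies.

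$(\beth)$: Use Lemma~\ref{reduction}, with $\bZ$ trivial, on the sets of conditions that decide the entries of the sequence. Recall also that $\Add(\nu,I)$ is $\nu^+$-cc.

$(\gimel)$: Let $x$ be the set of the first $\nu$ elements of a club. By $(\beth)$, $x$ has an $\Add(\nu,Y)$-name $\dot x$ for some $Y\in V$ of size ${\leq}\nu$. We show that $x\nsubseteq C_i$ for $i\notin Y$. Suppose that $(a,r)$ forces $|\dot x|=\nu$ and $\dot x\s\dot C_i\cap\gamma$. We may assume that $r(i)$ is forced to have a point above $\gamma$. Let $y$ be the set of ordinals that some extension of $a\res Y$ forces into $\dot x$. Then $|y|\geq\nu$. The coordinate $i$ can be extended independently of those in $Y$, so $a(i)\Vdash y\s r(i)$. This is impossible for a club term.
\end{proof}

\subsection{Radin forcing with large interleaved posets}\label{SecRadin}
In this subsection $\cI$ is a set of inaccessible cardinals. For $\alpha<\beta$ in $\cI$ we are given a separative preorder $\bQ(\alpha,\beta)$ with the following properties.
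\begin{enumerate}
\item[(Q1)] $\bQ(\alpha,\beta)$ is a subset of $\cH(\beta^+)$ of size ${\leq}\beta^+$, and it is $\beta$-linked.
\item[(Q2)] The intersection of $\alpha^+$ many dense open subsets of $\bQ(\alpha,\beta)$ is dense.
\end{enumerate}

\begin{remark}\label{productdist}
If $\alpha_0<\dots<\alpha_n$, then $\alpha_0^+$ many dense open subsets of $\prod_{i<n}\bQ(\alpha_i,\alpha_{i+1})$ have dense intersection. To see this by induction, write the product as $\bQ(\alpha_0,\alpha_1)\times\bQ'$ and let $D_\zeta$ be the given sets. The sets $\{z\in\bQ'\mid\exists q'\geq q\ (q',z)\in D_\zeta\}$ are dense open, and there are at most $\alpha_1^+$ of them. If $z$ lies in all of them, then each $\{q\mid(q,z)\in D_\zeta\}$ is dense open, and (Q2) applies.
\end{remark}

\subsubsection{Measure sequences and guiding pairs}

\begin{definition}
A \emph{guiding pair} on $\beta\in\cI$ is a pair $(U,F)$ such that:
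\begin{enumerate}
\item $U$ is a normal measure on $\beta$ with $\cI\cap\beta\in U$, and its ultrapower map is $j_U\colon V\to M_U$;
\item $j_U(\bQ)(\alpha,\beta)=\bQ(\alpha,\beta)$ for all $\alpha\in\cI\cap\beta$;
\item $F$ is an $M_U$-generic filter for $j_U(\bQ)(\beta,j_U(\beta))$.
\end{enumerate}
\end{definition}

Any $\beta$ many members of $F$ have a common extension in $F$. Indeed, they form a set in $M_U$. By separativity, densely many conditions either extend all of them or are incompatible with one of them. We refer to this as the \emph{directedness} of $F$.

\begin{definition}
A \emph{measure sequence} $w$ consists of a cardinal $\kappa_w\in\cI$ and a sequence $\langle(U^w_\xi,F^w_\xi)\mid\xi<\ell_w\rangle$ of guiding pairs on $\kappa_w$, where $\ell_w\leq\kappa_w^+$ and $w\res\xi\in M^w_\xi$ for all $\xi<\ell_w$. Here $j^w_\xi\colon V\to M^w_\xi$ is the ultrapower by $U^w_\xi$.
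\end{definition}

We identify a measure sequence of length $0$ with its cardinal. We write $v<w$ if $\kappa_v<\kappa_w$, and in that case $v\in V_{\kappa_w}$. We abbreviate $\bQ(\kappa_v,\kappa_w)$ to $\bQ(v,w)$.

\begin{remark}\label{absolute}
For a given $\beta$, these notions are absolute between transitive models that have the same $\cH(\beta^+)$ and agree on $\cI$ and $\bQ$ up to and including $\beta$. The reason is that only the ultrapowers of $\cH(\beta^+)$ matter. By (Q1), the maximal antichains that $F$ must meet lie in $j_U(\cH(\beta^+))$. Also, if $w\res\xi$ is in $M^w_\xi$, then it is in $j^w_\xi(V_{\kappa_w})$.
\end{remark}

In particular, $w\res\xi$ is a measure sequence in $M^w_\xi$. So
$$w(\xi):=\{A\s V_{\kappa_w}\mid w\res\xi\in j^w_\xi(A)\}$$
is an ultrafilter that concentrates on measure sequences $v<w$. Every element of $M^w_\xi$ has the form $j^w_\xi(f)(w\res\xi)$.

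\subsubsection{The main poset}
A \emph{block} is a triple $(v,\beta,q)$, where $v$ is a measure sequence, $\kappa_v<\beta\in\cI$ and $q\in\bQ(v,\beta)$. We say that it \emph{starts at} $v$. A \emph{constraint} is a set of blocks that is closed under strengthening $q$. For a constraint $H$ and $v<w$, define an open subset of $\bQ(v,w)$ by
$$H(v,w):=\begin{cases}\{q\mid(v,\kappa_w,q)\in H\},&\text{if $\ell_w=0$;}\\ \{q\mid(v,\kappa_w,q)\in j^w_0(H)\},&\text{if $\ell_w>0$.}\end{cases}$$
This set depends only on the blocks of $H$ that start at $v$. The map $H\mapsto H(v,w)$ commutes with intersections of fewer than $\kappa_w$ constraints.

\begin{definition}
A constraint $H$ is \emph{$w$-large at $\xi<\ell_w$} if $j^w_\xi(H)(w\res\xi,j^w_\xi(w))$, as computed in $M^w_\xi$, meets $F^w_\xi$. It is \emph{$w$-large} if this holds at every $\xi<\ell_w$.
\end{definition}

By directedness, the intersection of fewer than $\kappa_w$ many $w$-large constraints is $w$-large. If $A\in\bigcap_{\xi<\ell_w}w(\xi)$, then $w$-largeness depends only on the blocks in $V_{\kappa_w}$ that start at a member of $A$.

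\begin{remark}\label{coherence}
The model $M^w_\xi$ computes the ultrapowers of $\cH(\kappa_w^+)$ by the earlier measures correctly. So the following hold for a constraint $K$ of $M^w_\xi$.
\begin{enumerate}
\item $K$ is $(w\res\xi)$-large in $M^w_\xi$ iff $K\cap V_{\kappa_w}$ is $w$-large at every $\eta<\xi$.
\item If $\xi>0$ and $v<w$, then $K(v,w\res\xi)=(K\cap V_{\kappa_w})(v,w)$.
\end{enumerate}
By (2) when $\xi>0$, and by definition when $\xi=0$, a constraint $H$ of $V$ satisfies
\begin{enumerate}
\item[(3)] $j^w_\xi(H)(v,w\res\xi)=H(v,w)$ for all $v<w$.
\end{enumerate}
\end{remark}

Fix measure sequences $b<u$. A \emph{path} is a finite set $s=\{w_0<\dots<w_n\}$ of measure sequences with $w_0=b$ and $w_n=u$. Write $s\sqsubseteq s'$ if $s\s s'$ and $s'$ has no point between $w_{i-1}$ and $w_i$ whenever $\ell_{w_i}=0$.

\begin{definition}[The main poset]
A condition in $\bR(b,u)$ is a pair $(s,H)$, where $s=\{w_0<\dots<w_n\}$ is a path and $H$ is a constraint such that, for $1\leq i\leq n$,
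$$\text{$H$ is $w_i$-large\quad and\quad $H(w_{i-1},w_i)\neq\emptyset$.}$$
Put $(s,H)\leq(s',H')$ if $s\sqsubseteq s'$ and $H'\s H$.
\end{definition}

A block $(v,\beta,q)$ \emph{fits} $s$ if one of the following holds for some $i\geq 1$:
\begin{itemize}
\item $\ell_{w_i}=0$, $v=w_{i-1}$ and $\beta=\kappa_{w_i}$;
\item $\ell_{w_i}>0$, $\beta<\kappa_{w_i}$, and either $v=w_{i-1}$ or $v>w_{i-1}$.
\end{itemize}
Discarding the blocks that do not fit $s$ turns $(s,H)$ into a stronger condition.

A \emph{stem from $b$ to $w$} is a sequence $t=\langle w_0,q_1,w_1,\dots,q_n,w_n\rangle$ with $b=w_0<\dots<w_n=w$ and $q_i\in\bQ(w_{i-1},w_i)$. When no endpoint is mentioned, it is $u$. One stem extends another if it has the same $w_i$'s and stronger $q_i$'s. We put $t^{>i}:=\langle q_{i+1},w_{i+1},\dots,q_n,w_n\rangle$.

A constraint $H$ \emph{admits} $t$ if $q_i\in H(w_{i-1},w_i)$ for all $i\geq1$. A condition $(s,H)$ admits $t$ if in addition $s=\{w_0,\dots,w_n\}$. Each condition admits a nonempty open set of stems. Two conditions that admit the same stem are compatible, since we can intersect their constraints.

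\begin{lemma}\label{basic}
\begin{enumerate}
\item[$(\aleph)$] The poset of stems and $\bR(b,u)$ are both $\kappa_u$-linked.
\item[$(\beth)$] $\bR(b,u)$ has a dense subset of size ${\leq}2^{\kappa_u}$.
\item[$(\gimel)$] If $w$ is an inner point of the path of $p$, then the cone above $p$ is isomorphic to the product of a cone of $\bR(b,w)$ and a cone of $\bR(w,u)$.
\item[$(\daleth)$] If $\ell_u=0$, the cone above $(\{b,u\},H)$ is forcing equivalent to the open set $H(b,u)\s\bQ(b,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from $q_n$ and $u$, a stem lies in $V_{\kappa_u}$. So $(\aleph)$ follows from (Q1). For $(\beth)$ and $(\daleth)$, discard the blocks that do not fit. If $\ell_u>0$, the remaining blocks are in $V_{\kappa_u}$. If $\ell_u=0$, we may also shrink $H(w_{n-1},u)$ to the cone above a single condition. For $(\gimel)$, split the blocks according to whether they start below $w$.
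\end{proof}

\subsubsection{Properties of the main forcing}
Write $\bR:=\bR(b,u)$. Let $t$ be a stem and let $w=w_i$, where $i\geq1$. Let $\xi<\ell_w$, $j=j^w_\xi$ and $q\in F^w_\xi$. Then
$$t[w,\xi,q]:=\langle w_0,q_1,\dots,w_{i-1},q_i,\;w\res\xi,\;q,\;j(w)\rangle\cc j(t^{>i})$$
is a stem of $j(\bR)$. Note that the entry before $w\res\xi$ is $q_i$ itself, and not $j(q_i)$.

\begin{lemma}[Adding a point]\label{insert}
In this situation, suppose that $p=(s,H)$ admits $t$. Then $(j(s)\cup\{w\res\xi\},j(H))$ is an extension of $j(p)$, and it admits $t[w,\xi,q]$ for all strong enough $q\in F^w_\xi$. In particular, $(s\cup\{x\},H)$ is an extension of $p$ for $w(\xi)$-almost all $x$.
\end{lemma}
\begin{proof}
The requirements that do not involve $w\res\xi$ hold by elementarity. The others follow from Remark~\ref{coherence} and the $w$-largeness of $H$ at the indices ${\leq}\xi$.
\end{proof}

\begin{corollary}\label{club}
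Let $\ell_u>0$ and let $\Gamma\s\bR$ be generic. Let $C$ be the set of all $\kappa_v<\kappa_u$ such that $v$ is on the path of a member of $\Gamma$. Then $C$ is a club in $\kappa_u$, and its successor points come from measure sequences of length $0$.
\end{corollary}
\begin{proof}
Suppose that $w\neq b$ is on such a path and $\ell_w>0$. By Lemma~\ref{insert} and density, $\kappa_w$ is a limit point of $C$. It remains to prove closure. Let $(s,H)$ be a condition and let $\kappa_{w_{i-1}}<\gamma<\kappa_{w_i}$. Discard the blocks that start at some $v$ with $\kappa_{w_{i-1}}<\kappa_v\leq\gamma$. The result forces that $C\cap(\kappa_{w_{i-1}},\gamma]=\emptyset$.
\end{proof}

\begin{definition}
An open set $\cS$ of stems is \emph{saturated} if $t\in\cS$ whenever $t[w,\xi,q]\in j^w_\xi(\cS)$ for some $w$, $\xi$ and $q\in F^w_\xi$.
\end{definition}

For a sentence $\varphi$ of the forcing language, let $\cS_\varphi$ be the set of stems admitted by some condition that forces $\varphi$. The next lemma adapts the amalgamation step in the Prikry lemma for Radin forcing \cite{Rad}, \cite[\S5]{Git}.

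\begin{lemma}[Amalgamation]\label{amalgam}
The set $\cS_\varphi$ is saturated.
\end{lemma}
\begin{proof}
Let $s$ be the path of $t$ and let $v_*$ be the predecessor of $w$ in $s$. Put $\lambda:=\kappa_w$, $j_\eta:=j^w_\eta$ and $j:=j_\xi$. Suppose that the condition $(j(s)\cup\{w\res\xi\},K)$ admits $t[w,\xi,q]$ and forces $j(\varphi)$. Write $K=j(x\mapsto K_x)(w\res\xi)$ and put $K^-:=K\cap V_\lambda$.

Since $\xi<\lambda^+$, the $\xi$-th canonical function $h$ on $\lambda$ satisfies $j_\eta(h)(\lambda)=\xi$ for all $\eta<\ell_w$. Split the measure sequences $v$ with $v_*<v<w$ into three sets $A^<$, $A^=$ and $A^>$, according to how $\ell_v$ compares with $h(\kappa_v)$. Call $v$ \emph{low} if $A^<\cap V_{\kappa_v}\in v(\eta)$ for all $\eta<\ell_v$. Let $X$ be the set of low $x\in A^=$ such that:
\begin{itemize}
\item $p_x:=(s\cup\{x\},K_x)$ is a condition that forces $\varphi$;
\item $K_x$ admits the part of $t$ from $w$ onwards;
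\item $K_x\cap V_{\kappa_x}=K^-\cap V_{\kappa_x}$;
\item $\ell_x=0$ iff $\xi=0$.
\end{itemize}
Also put
$$A:=\{v\in A^<\mid v\text{ is low}\},\qquad B:=\{v\in A^>\mid\exists\eta<\ell_v\ X\cap V_{\kappa_v}\in v(\eta)\}.$$
By \L o\'s' theorem, $X\in w(\xi)$, $A\in w(\eta)$ for $\eta<\xi$, and $B\in w(\eta)$ for $\eta>\xi$.

Let $H$ consist of the blocks $(v,\beta,q')$ that belong to $K_x$ for every $x\in X$ with $x<v$, and that satisfy one of the following:
\begin{enumerate}
\item $v<v_*$ and the block is in $K^-$;
\item $\xi>0$, $v\in A\cup\{v_*\}$ and the block is in $K^-$;
\item $\xi=0$, $v=v_*$, $\beta\in X$ and the block is in $K_\beta$;
\item $v\in X$ and the block is in $K_v$;
\item $v\in B$ or $\kappa_v\geq\lambda$.
\end{enumerate}

\begin{claim}
$(s,H)$ is a condition that admits $t$.
\end{claim}
\begin{proof}[Proof of claim]
The requirements up to $v_*$ follow from (1). By (2) or (3), $H(v_*,w)=K(v_*,w\res\xi)$, and this set contains the corresponding entry of $t$. On blocks with $\kappa_v\geq\lambda$, the constraint $H$ agrees with $\bigcap_{x\in X}K_x$. This is an intersection of only $\lambda$ constraints, so the requirements above $w$ hold.

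It remains to check $w$-largeness at each $\eta<\ell_w$. The set $j_\eta(H)(w\res\eta,j_\eta(w))$ is the intersection of the sets $j_\eta(K_x)(w\res\eta,j_\eta(w))$, for $x\in X$, with at most one further set. The further set is $j_\eta(K^-)(w\res\eta,j_\eta(w))$ if $\eta<\xi$, and it is $K(w\res\xi,j(w))$, which contains $q$, if $\eta=\xi$. Each of these $\lambda$ many open sets meets $F^w_\eta$. By directedness, so does their intersection.
\end{proof}

\begin{claim}
$(s,H)$ forces $\varphi$.
\end{claim}
\begin{proof}[Proof of claim]
We show that any extension $(s',H')$ is compatible with some $p_x$. Every point of $s'$ between $v_*$ and $w$ starts a block of $H$, so it lies in $A\cup X\cup B$. Let $y$ be the first point of $s'$ above $v_*$ that is not in $A$. If $y\notin X$, then $y\in B\cup\{w\}$, and Lemma~\ref{insert} lets us add a member of $X$ immediately before $y$. So we may assume that there is $x\in s'\cap X$ such that all points of $s'$ between $v_*$ and $x$ are in $A$.

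Discard from $H'$ the blocks that do not fit $s'$, and those that start at some $v\notin A^<$ with $v_*<v<x$. The points of $s'$ in $(v_*,x]$ are low, so we still have a condition. We check that it extends $p_x$.

If $\ell_x=0$, then $\xi=0$ and $A=\emptyset$, so $x$ immediately follows $v_*$ in $s'$. Hence $s\cup\{x\}\sqsubseteq s'$. Now take a remaining block $(v,\beta,q')$. If $v>x$ it is in $K_x$ by the definition of $H$, and if $v=x$ it is in $K_x$ by (4). Otherwise $v<x$ and $\beta\leq\kappa_x$, because the block fits $s'$. If $\beta=\kappa_x$, then $\xi=0$ and $v=v_*$, so the block is in $K_x$ by (3). If $\beta<\kappa_x$, then (1) or (2) applies, so the block is in $K^-\cap V_{\kappa_x}\s K_x$.
\end{proof}
The two claims show that $t\in\cS_\varphi$.
\end{proof}

\begin{lemma}[Diagonalization]\label{diagonal}
Let $\cS$ be saturated and let $t\in\cS^\perp$. Then there is a condition $p$ that admits an extension of $t$, such that no extension of $p$ admits a member of $\cS$.
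\end{lemma}
\begin{proof}
Let $t=\langle w_0,q_1,\dots,q_n,w_n\rangle$ have path $s$. There are at most $\kappa_{w_i}^+$ stems $r$ from $b$ to $w_i$. For each of them, the set $P:=\{z\mid r\cc z\in\cS\}$ is open in $\prod_{k>i}\bQ(w_{k-1},w_k)$. By Remark~\ref{productdist}, we can extend $t$ so that $t^{>i}\in P\cup P^\perp$ for all these sets and all $i$. So we may assume that, for every stem $r$ from $b$ to $w_i$,
\begin{equation}\label{tail}
\text{if $r\cc z\in\cS$ for some $z\geq t^{>i}$, then $r\cc t^{>i}\in\cS$.}
\end{equation}

For $1\leq i\leq n$, say that $v$ has \emph{index} $i$ if either $v=w_{i-1}$, or $w_{i-1}<v<w_i$ and $\ell_{w_i}>0$. We define the blocks of $H$ that start at $v$ by recursion on $\kappa_v$. If $v$ has no index, there are none. Suppose that $v$ has index $i$. Let $L_v$ be the set of stems from $b$ to $v$ that pass through $w_0,\dots,w_{i-1}$ and are admitted by $H$. This set depends only on blocks that have already been defined. Put
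$$P_v:=\{q\in\bQ(v,w_i)\mid\exists r\in L_v\ \ r\cc\langle q,w_i\rangle\cc t^{>i}\in\cS\},$$
and choose the blocks starting at $v$ so that $H(v,w_i)=P_v^\perp$.

Such a choice is clearly possible if $\ell_{w_i}=0$. Otherwise, note that $P_v^\perp$ consists of the conditions incompatible with all members of a maximal antichain of $P_v$. That antichain has size ${\leq}\kappa_{w_i}$, so $P_v^\perp\in M^{w_i}_0$. We can therefore take a function $\beta\mapsto H(v,\beta)$ that represents $P_v^\perp$.

\begin{claim}\label{null}
If $H$ admits a stem $r$ from $b$ to $w_i$ that passes through $w_0,\dots,w_i$, then $r\cc t^{>i}\in\cS^\perp$.
\end{claim}
\begin{proof}[Proof of claim]
For $i=0$ this is the assumption on $t$. Let $i>0$. Extensions of $r$ are also admitted, so by \eqref{tail} it suffices to show that $r\cc t^{>i}\notin\cS$. Write $r=r'\cc\langle q,w_i\rangle$, where $r'$ ends at $v$. Since $q\in H(v,w_i)$, the point $v$ has index $i$ and $q\notin P_v$. As $r'\in L_v$, the claim follows.
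\end{proof}

The claim gives $q_{i+1}\in P_{w_i}^\perp$ for each $i<n$, so $H$ admits $t$.

Suppose that $H$ is not $w$-large at $\xi$, where $w=w_i$ and $i\geq1$. Put $j:=j^w_\xi$. In $M^w_\xi$ the point $w\res\xi$ has index $i$, so $F^w_\xi$ misses $(j(P)_{w\res\xi})^\perp$. By genericity there is $q\in F^w_\xi\cap j(P)_{w\res\xi}$. Let $r^*\in j(L)_{w\res\xi}$ be a witness, and let $r$ result from $r^*$ by replacing its last point with $w$. By Remark~\ref{coherence}(3), $H$ admits $r$. Moreover,
$$(r\cc t^{>i})[w,\xi,q]=r^*\cc\langle q,j(w)\rangle\cc j(t^{>i})\in j(\cS).$$
By saturation $r\cc t^{>i}\in\cS$, which contradicts Claim~\ref{null}.

So $p:=(s,H)$ is a condition. The case $i=n$ of Claim~\ref{null} shows that it is as required.
\end{proof}

\begin{corollary}[Prikry lemma]\label{prikry}
For each $\varphi$, the set $\cS_\varphi\cup\cS_{\neg\varphi}$ is dense among the stems. Moreover, $\bR(b,u)$ adds no subsets of $\kappa_b^+$.
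\end{corollary}
\begin{proof}
If $t\in\cS_\varphi^\perp$, then Lemmas~\ref{amalgam} and~\ref{diagonal} give a condition that admits an extension of $t$ and forces $\neg\varphi$.

Now let $(s,H)$ admit $t$, and let $\dot x$ name a subset of $\kappa_b^+$. By Remark~\ref{productdist}, there is $t'\geq t$ such that for each $\zeta<\kappa_b^+$ some condition $(s,H_\zeta)$ admits $t'$ and decides ``$\zeta\in\dot x$''. Since $\kappa_b^+<\kappa_{w_1}$, the pair $(s,H\cap\bigcap_\zeta H_\zeta)$ is a condition, and it decides $\dot x$.
\end{proof}

For ordinary Radin forcing, the next result is due to Mitchell \cite{Mit}.

\begin{proposition}\label{regular}
If $\ell_u=\kappa_u^+$, then $\kappa:=\kappa_u$ remains regular after forcing with $\bR$.
\end{proposition}
\begin{proof}
For $1\leq\xi<\kappa^+$, define $\bR_\xi$ like $\bR$, but require $u$-largeness only at the indices ${<}\xi$. This is a copy of $\bR(b,u\res\xi)$, and $\bR\s\bR_\eta\s\bR_\xi$ for $\xi<\eta$. If $(s,H),(s',H')\in\bR_\eta$ have a common extension in $\bR_\xi$ with path $s''$, then $(s'',H\cap H')$ is a common extension in $\bR_\eta$.

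\begin{claim}
Each maximal antichain $\cA\s\bR$ is predense in $\bR_\xi$ for all large enough $\xi<\kappa^+$.
\end{claim}
\begin{proof}[Proof of claim]
Let $Z_\xi$ be the open set of conditions in $\bR_\xi$ that are incompatible with all members of $\cA$. These sets decrease with $\xi$. Suppose that none of them is empty. Let $\cW_\xi$ be the open set of stems admitted by members of $Z_\xi$. The sets $\cW_\xi^\perp$ are regular open and increasing, and the poset of stems is $\kappa^+$-cc. So they have a constant value $\cS$ from some $\xi_*$ onwards.

We show that $\cS$ is saturated. Let $t\notin\cS$, let $w\neq b$ be a point of $t$, and let $\eta<\ell_w$ and $q\in F^w_\eta$. Take $\xi<\kappa^+$ above $\xi_*$ and $\eta$. Some $t'\geq t$ is admitted by a condition $z\in Z_\xi$. Lemma~\ref{insert} uses largeness only at indices ${\leq}\eta$, so it applies to $z$ in $\bR_\xi$. It gives $q'\geq q$ with $t'[w,\eta,q']\in j^w_\eta(\cW_\xi)$. Hence $t[w,\eta,q]\notin j^w_\eta(\cS)$, as needed.

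Since $\emptyset\neq\cW_{\xi_*}\s\cS^\perp$, Lemma~\ref{diagonal} gives $p\in\bR$ no extension of which admits a member of $\cS$. Take $p'\geq p$ that extends some $a\in\cA$, and a stem admitted by $p'$. This stem is not in $\cS$, so it has an extension admitted by some $z\in Z_{\xi_*}$. Then $z$ is compatible with $p'$ in $\bR_{\xi_*}$, and so with $a$. This is a contradiction.
\end{proof}

Let $\dot f$ name a function from some $\mu<\kappa$ to $\kappa$, and let $p=(s,H)\in\bR$. For $\zeta<\mu$, fix a maximal antichain $\cA_\zeta$ of conditions $a=(s^a,H^a)$ that decide $\dot f(\zeta)$. Choose $\xi\geq1$ such that all the $\cA_\zeta$ are predense in $\bR_\xi$, and put $j:=j^u_\xi$.

Let $K$ consist of the blocks $(v,\beta,q)\in j(H)$ which, if $\kappa_v\geq\kappa$, also belong to $j(H^a)$ for all $a\in\bigcup_\zeta\cA_\zeta$. There are at most $\kappa$ such $a$, so $K\in M^u_\xi$. By Lemma~\ref{insert} and the directedness of $F^u_\xi$, the pair $p^*:=(j(s)\cup\{u\res\xi\},K)$ is an extension of $j(p)$.

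Let $p'\geq p^*$ and $\zeta<\mu$. By Remark~\ref{coherence}, the part of $p'$ below $u\res\xi$ gives a condition of $\bR_\xi$. Extend that part so that it also extends some $a\in\cA_\zeta$, and keep the part of $p'$ from $u\res\xi$ onwards. By the choice of $K$, the resulting condition extends $j(a)$. So it forces $j(\dot f)(\zeta)<\kappa$.

Thus $p^*$ forces that $j(\dot f)$ is bounded in $j(\kappa)$. By elementarity, some extension of $p$ forces that $\dot f$ is bounded in $\kappa$.
\end{proof}

\section{The consistency of the failure at every regular cardinal}\label{SecGlobal}

This section proves Theorem~A. We first prepare the universe and define the posets $\bQ(\alpha,\beta)$. We then build a measure sequence of length $\kappa^+$ and force with it. Throughout, $V$ satisfies $\mathsf{GCH}$.

We begin by comparing our hypothesis with that of \cite{BGGP}. The proof follows Solovay's argument for obtaining many normal measures.

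\begin{proposition}\label{hypothesis}
If $\kappa$ is $(\kappa+3)$-strong, then the hypothesis of Theorem~A holds at $\kappa$, and also at some smaller cardinal.
\end{proposition}
\begin{proof}
Let $j\colon V\to M$ have critical point $\kappa$, with $\cH(\kappa^{+3})\s M$. Let $E$ be the derived $(\kappa,\kappa^{++})$-extender and let $k\colon N\to M$ be the factor map. Then $k$ fixes $\kappa^{++}$ and all its subsets in $N$, so $E$ is strong.

Suppose that some subset of $\kappa^{++}$ belongs to no ultrapower by a strong $(\kappa,\kappa^{++})$-extender. This is a statement about $\cH(\kappa^{+3})$, so it holds in $M$ and hence in $N$. If $x\in N$ is a witness there, then $k(x)=x$ is a witness in $M$ and so in $V$. But $x\in\Ult(V,E)$, a contradiction.

So the required sequence can be chosen recursively. It belongs to $M$, and therefore its existence reflects below $\kappa$.
\end{proof}

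\subsection{The preparation}
Let $\kappa$ be as in Theorem~A, and let $\cI$ be the set of Mahlo cardinals ${\leq}\kappa$ of $V$. Let $\bP=\bP_{\kappa+1}$ be the Easton support iteration that forces at each $\alpha\in\cI$ with
$$\bT_\alpha:=\bS(\alpha,\alpha^{++})\times\bS(\alpha^+,\alpha^{+3})\times\Add(\alpha^{++},\alpha^{+3}),$$
and is trivial elsewhere. The last factor is there only to supply guiding generics.

Let $G\s\bP$ be generic. For $\alpha\in\cI$, the poset $\bP_\alpha$ is $\alpha$-cc and has size $\alpha$. So in $V[G_\alpha]$ the cardinal $\alpha$ is inaccessible and $\mathsf{GCH}$ holds from $\alpha$ onwards. For $\alpha<\beta$ in $\cI$, put
$$\bQ(\alpha,\beta):=\big(\bS(\alpha^{++},\beta^+)\times\Col(\alpha^{+3},\beta)\big)^{V[G_\alpha]}.$$
When applying Section~\ref{SecRadin} we give this poset its separative preorder. That changes neither compatibility nor the generic filters.

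\begin{lemma}\label{local}
Let $\alpha\in\cI$, and let $c^0$ be the Cohen part of the generic for $\bS(\alpha,\alpha^{++})$. Every $\alpha$-sequence of ordinals in $V[G]$ lies in $V[G_\alpha][c^0]$, so $\alpha$ is inaccessible in $V[G]$. If $\alpha<\beta\in\cI$ and $Q\s\bQ(\alpha,\beta)$ is $V[G]$-generic, then in $V[G][Q]$:
\begin{enumerate}
\item[$(\aleph)$] every $\alpha^+$-sequence of ordinals lies in $V[G]$;
\item[$(\beth)$] the $V$-cardinals $\alpha^+$, $\alpha^{++}$ and $\alpha^{+3}$ are regular, and they carry non-Galvin sequences of lengths $\alpha^{++}$, $\alpha^{+3}$ and $\beta^+$, respectively;
\item[$(\gimel)$] $2^\alpha=\alpha^{++}$, $2^{\alpha^+}=\alpha^{+3}$ and $2^{\alpha^{++}}\leq\beta^+$.
\end{enumerate}
Moreover, \textup{(Q1)} and \textup{(Q2)} hold in $V[G]$.
\end{lemma}
\begin{proof}
Put $W:=V[G_\alpha]$ and $\nu:=\alpha^{++}$. By Proposition~\ref{ASprop}$(\aleph)$ and the Engelking--Kar\l owicz theorem, the following hold in $W$: $\bS(\alpha,\nu)$ is $\alpha^+$-linked, $\bT_\alpha$ is $\nu$-linked, and $\bQ(\alpha,\beta)$ is $\beta$-linked. In particular (Q1) holds in $V[G]$.

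Let $\bZ\in W$ be the product of $\Col(\nu^+,\beta)$ with the term forcing, over $\bT_\alpha$, of the part of $\bP$ above $\alpha$. It is $\nu^+$-closed. By further forcing, we can place $V[G][Q]$ inside a generic extension
$$W^*:=W[z\times s\times g^2\times g^1\times g^0].$$
Here $z$ is generic for $\bZ$, $s$ is the $\bS(\nu,\beta^+)$-part of $Q$, and $g=g^0\times g^1\times g^2$ is the $\bT_\alpha$-part of $G$. (For $\alpha=\kappa$, omit $z$ and $s$.) Let $c$ and $c^1$ be the Cohen parts of $s$ and $g^1$.

We add the generics in the displayed order. The forcing that precedes $s$ is $\nu^+$-closed in $W$. The one that precedes $g^1$ is $\nu$-closed, and the one that precedes $g^0$ is $\alpha^+$-closed. So each of the three Abraham--Shelah posets still satisfies its definition when we come to it, and Proposition~\ref{ASprop} applies.

Thus $s$ preserves $\nu^+$ and adds a non-Galvin sequence there, and the remaining forcing is $\nu$-linked. Likewise $g^1$ does this at $\nu$, and the remaining forcing is $\alpha^+$-linked. Finally, $g^0$ does it at $\alpha^+$. By Lemma~\ref{preserve}, the three sequences are non-Galvin in $W^*$, and hence in $V[G][Q]$. This proves $(\beth)$.

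Now let $f\in W^*$ be a sequence of ordinals. In each of the cases below we use Proposition~\ref{ASprop}$(\beth)$, and then the chain condition of a Cohen part to find a name in $W$.
\begin{itemize}
\item If $f$ has length $\alpha$, then it lies in $W[z\times s\times g^2\times g^1][c^0]$. It has a name of size $\alpha$, so $f\in W[c^0]$.
\item If $f$ has length $\alpha^+$, then it has an $\bS(\alpha,\nu)$-name coded by an $\alpha^+$-sequence of ordinals. This code lies in $W[z\times s\times g^2][c^1]$, and hence in $W[c^1]$. So $f\in W[g]$.
\item If $f$ has length $\nu$, then it has a $\bT_\alpha$-name coded by a $\nu$-sequence of ordinals. This code lies in $W[z][c]$, and hence in $W[c]$. So $f\in W[c\times g]$.
\end{itemize}
This gives the first assertion of the lemma and $(\aleph)$. Counting nice names in $W$ gives $(\gimel)$. Since $\bQ(\alpha,\beta)$ is separative, $(\aleph)$ implies (Q2).
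\end{proof}

\subsection{Constructing guiding pairs}
Put $\nu:=\kappa^{++}$ and $V_0:=V[G_\kappa]$, and write $G=G_\kappa*g$. For a strong $(\kappa,\nu)$-extender $E$ with ultrapower $N$, let $\bT^E$ be $\bT_\kappa$ as computed in $N[G_\kappa]$. Put $g^E:=g\cap\bT^E$.

\begin{lemma}[Guiding pairs]\label{pairs}
The filter $g^E$ is $N[G_\kappa]$-generic, and $N[G_\kappa][g^E]$ is closed under $\kappa$-sequences in $V[G]$. In $V[G]$ there is a guiding pair $(U,F)$ on $\kappa$ with $N[G_\kappa][g^E]\s M_U$.
\end{lemma}

The proof uses Woodin's methods of transferring a generic from the normal ultrapower and of altering a Cohen generic \cite[\S25]{CumHB}. It also uses Cummings' way of absorbing the auxiliary posets into Cohen forcing \cite{Cum}.

\begin{proof}
Let $j\colon V\to N$ be the ultrapower map. Put $N_0:=N[G_\kappa]$, $\delta:=(\kappa^{+3})^N$ and $X:=j(\kappa^+)$. By $\mathsf{GCH}$ we have $|X|=\nu$, so $\delta<\kappa^{+3}$. The model $N$ is closed under $\kappa$-sequences. So $N_0$ is closed under $\kappa$-sequences in $V_0$, and it includes $\cH(\nu)^{V_0}$.

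For $\gamma\leq\kappa^{+3}$, let $\bT\res\gamma$ be the factor $\bS(\kappa,\nu)\times\bS(\kappa^+,\gamma)\times\Add(\nu,\gamma)$ of $\bT_\kappa$. If $\gamma<\delta$, then $N$ has an injection of $\gamma$ into $\nu$, so $N_0$ computes $\bT\res\gamma$ correctly. Hence $\bT^E=\bigcup_{\gamma<\delta}\bT\res\gamma$. Let $g'$ be the part of $g$ that lies on the coordinates in $[\delta,\kappa^{+3})$ of the last two factors.

\begin{claim}\label{mutual}
If $N_0\s N'\s V_0[g']$ and $\delta$ is regular in the model $N'$, then $g^E$ is $N'$-generic.
\end{claim}
\begin{proof}[Proof of claim]
The poset $\bT^E$ is $\nu$-linked in $N_0$. So a maximal antichain in $N'$ has size ${\leq}\nu$ there, and it is a maximal antichain of $\bT\res\gamma$ for some $\gamma<\delta$. The restriction of $g$ to $\bT\res\gamma$ is generic over $V_0[g']$.
\end{proof}

In particular, $g^E$ is $N_0$-generic. Let $c^0$ be as in Lemma~\ref{local} for $\alpha=\kappa$. Every $\kappa$-sequence of ordinals in $V[G]$ lies in $V':=V_0[c^0]$, and so in $N_0[c^0]$. This proves the first sentence of the lemma.

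In $N_0$, let $\bU$ be the term forcing, over $\bT^E$, of the part of $j(\bP_\kappa)$ above $\kappa$. We take it to have size $j(\kappa)$. Still in $N_0$, put
$$\bS:=\bS(\nu,X),\qquad\bZ:=\Col(\delta,j(\kappa))\times\bU\times\Add(j(\kappa),j(\nu)).$$
There, $\bZ$ is $\delta$-closed.

\begin{claim}\label{transfer}
In $V_0[g']$ there is an $N_0$-generic filter for $\bS\times\bZ$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\iota\colon V\to\bar N$ be the ultrapower by the normal measure derived from $j$. The factor map lifts to $k\colon\bar N_0\to N_0$, where $\bar N_0:=\bar N[G_\kappa]$ is closed under $\kappa$-sequences in $V_0$. Let $\bar\nu$, $\bar\bS$ and $\bar\bZ$ be the $k$-preimages of $\nu$, $\bS$ and $\bZ$. Every element of $N_0$ has the form $k(f)(\sigma)$, where $f\in\bar N_0$ has domain $[\bar\nu]^{<\omega}$ and $\sigma\in[\nu]^{<\omega}$.

We first show that, in $V_0$, the poset $\bY:=\bar\bS^{\rm pr}\times\bar\bZ$ is a ${\leq}\kappa$-support product of $\nu$ many $\kappa^+$-closed posets of size ${\leq}\kappa^+$. Since $|\iota(\kappa^+)|=\kappa^+$, only the factor $\Add(\iota(\kappa),\iota(\nu))^{\bar N_0}$ needs attention. For $\xi<\nu$, let $I_\xi$ be the interval of those $\gamma$ for which $\xi$ is least with $\gamma\leq\iota(\xi)$. These intervals partition $\iota(\nu)$, and each has size ${\leq}\iota(\kappa^+)$ in $\bar N$. The support of a condition is covered by $\iota(y)$ for some $y\in[\nu]^{\leq\kappa}\cap V$. The set $\iota(y)$ meets $I_\xi$ only if $\xi$ is in the closure of $y$. So a condition involves at most $\kappa$ of the intervals. Conversely, $\kappa$ many conditions on distinct intervals combine to a condition in $\bar N_0$. This gives the desired decomposition.

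A $\kappa^+$-closed poset $\{p_\gamma\mid\gamma<\kappa^+\}$ is a projection of the tree ${}^{<\kappa^+}\kappa^+$. To see this, read a sequence from left to right, starting with the weakest condition. At an entry $\gamma$, move to $p_\gamma$ if it extends the current condition. At limits, move to a chosen upper bound. Hence $\bY$ is a projection of the ${\leq}\kappa$-support product of $\nu$ such trees. As $2^\kappa=\kappa^+$ in $V_0$, this product is equivalent to $\Add(\kappa^+,\nu)$. So the Cohen part of the first factor of $g'$ gives a $V_0$-generic filter $Y\s\bY$.

The second factor of $g'$ gives a $V_0$-generic filter for $\Add(\nu,X)^{V_0}$. Let $c$ be its intersection with $N_0$. A maximal antichain of $\Add(\nu,X)^{N_0}$ in $N_0$ is supported on a set that has size ${\leq}\nu$ in $N_0$. On such a set the two versions of Cohen forcing agree. So $c$ is $N_0$-generic.

Consider the filter on $\bS\times\bZ$ generated by the directed set
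$$\{(a,k(r),k(z))\mid a\in c,\ (r,z)\in Y\}.$$
Let $D=k(f)(\sigma)$ be dense open. We may assume that all values of $f$ are dense open in $\bar\bS\times\bar\bZ$. By Lemma~\ref{reduction} in $\bar N_0$, some $(r,z)\in Y$ reduces all of them. Then $(k(r),k(z))$ reduces $D$, so $(a,k(r),k(z))\in D$ for some $a\in c$.
\end{proof}

Write this filter as $F\times z_1\times z_2$. Here $F$ is generic for $\bS\times\Col(\delta,j(\kappa))^{N_0}$, and $z_1$ and $z_2$ are generic for the last two factors of $\bZ$. By Proposition~\ref{ASprop}$(\beth)$, applied after forcing with $\bZ$, the cardinal $\delta$ is regular in $N_0[F\times z_1\times z_2]$. So by Claim~\ref{mutual},
\begin{equation}\label{allgeneric}
g^E\times z_1\times z_2\times F\text{ is generic over }N_0.
\end{equation}
From $G_\kappa$, $g^E$ and $z_1$ we obtain an $N$-generic filter $G^*\s j(\bP_\kappa)$. Thus $j$ lifts to $j\colon V_0\to N_1:=N[G^*]$.

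\smallskip

Next, $z_2$ yields an $N_1$-generic $c^*$ for $\Add(j(\kappa),j(\nu))^{N_1}$. Indeed, $N_1$ is an extension of $N_0$ by a $j(\kappa)$-cc poset of size $j(\kappa)$. So in $N_0$, the set $\Sigma$ of nice names for binary sequences of length ${<}j(\kappa)$ has size $j(\kappa)$. We may therefore regard $z_2$ as generic for the ${<}j(\kappa)$-support product of $j(\nu)$ copies of $({}^{<j(\kappa)}\Sigma)^{N_0}$. Interpret and concatenate the names on each coordinate. This map is a projection in $N_1$, because the support of any condition is covered by a set of size ${<}j(\kappa)$ in $N_0$. By \eqref{allgeneric}, $F$ is generic over $N_1[c^*]$.

\smallskip

View $c^0$ and $c^*$ as sequences of binary functions. For each $\xi<\nu$, replace $c^*_{j(\xi)}\res\kappa$ with $c^0_\xi$, and call the result $c^{**}$.

Let $y\in[\nu]^{\leq\kappa}\cap V$. On the coordinates in $j(y)$, we have changed the bits on a set of size ${\leq}\kappa$, and this set lies in $N_1$. So $c^{**}\res j(y)$ is the image of $c^*\res j(y)$ under an automorphism in $N_1$. Every subset of $j(\nu)$ of size ${\leq}j(\kappa)$ in $N_1$ is covered by such a $j(y)$, and the forcing is $j(\kappa)^+$-cc. It follows that $c^{**}$ is $N_1$-generic, and that $N_1[c^{**}]$ and $N_1[c^*]$ have the same $j(\kappa)$-sequences of ordinals. By construction, $j$ lifts in $V[G]$ to
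$$j\colon V'\to N_1[c^{**}].$$

Let $U:=\{A\s\kappa\mid\kappa\in j(A)\}$. Since $V'$ is closed under $\kappa$-sequences in $V[G]$, this is a normal measure in $V[G]$. The hull $\{j(f)(\kappa)\mid f\in V'\}$ contains $\kappa$, $G^*$ and $c^{**}$, and hence $c^0$. It contains each $\xi<\nu$, since $\xi$ is the unique index with $c^0_\xi=c^{**}_{j(\xi)}\res\kappa$. So the hull is all of $N_1[c^{**}]$. Therefore $j_U\res V'=j$, and $N_0[g^E]\s M_U$.

\smallskip

It remains to check that $(U,F)$ is a guiding pair. The cardinal $\kappa$ is Mahlo in $N$, so $\cI\cap\kappa\in U$. For $\alpha\in\cI\cap\kappa$, the model $N[G_\alpha]$ is closed under $\kappa$-sequences in $V[G_\alpha]$, so $j(\bQ)(\alpha,\kappa)=\bQ(\alpha,\kappa)$. Finally, $j(\bQ)(\kappa,j(\kappa))$ is $\bS\times\Col(\delta,j(\kappa))^{N_0}$. Its maximal antichains in $M_U$ have size ${\leq}j(\kappa)$ and lie in $j(\cH(\kappa^+))\s N_1[c^{**}]$. So they lie in $N_1[c^*]$, and $F$ meets them.
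\end{proof}

\begin{corollary}\label{sequence}
In $V[G]$ there is a measure sequence $u$ with $\kappa_u=\kappa$ and $\ell_u=\kappa^+$.
\end{corollary}
\begin{proof}
Let $\langle E_\xi\mid\xi<\kappa^+\rangle$ be the given extenders, with ultrapower maps $j_\xi\colon V\to N_\xi$. Put $N^*_\xi:=N_\xi[G_\kappa][g^{E_\xi}]$ and $K_\xi:=\cH(\kappa^{+3})^{N_\xi^*}$. If $\xi<\eta$, then $N_\eta$ computes $j_\xi(V_\kappa)$ from $E_\xi$, and $g^{E_\xi}=g^{E_\eta}\cap\bT^{E_\xi}$. So $N^*_\eta$ computes $K_\xi$, and $K_\xi\s K_\eta$.

The model $N_{\xi+1}$ satisfies $\mathsf{GCH}$, and $E_\xi$ is a strong extender in it. Also, $N^*_{\xi+1}$ is its extension by its own version of $\bP$. Apply Lemma~\ref{pairs} there. We get a guiding pair $(U_\xi,F_\xi)\in K_{\xi+1}$ with $K_\xi\s j_{U_\xi}(V_\kappa)$. By Remark~\ref{absolute}, the same is true in $V[G]$.

Each $K_\xi$ is closed under $\kappa$-sequences in $V[G]$, so it contains $\langle(U_\eta,F_\eta)\mid\eta<\xi\rangle$. Hence these pairs form a measure sequence.
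\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem A]
Work over $V[G]$. Let $u$ be given by Corollary~\ref{sequence}, and let $b:=\min\cI$, viewed as a measure sequence of length $0$. Let $\Gamma\s\bR(b,u)$ be generic and let $C\s\kappa$ be the club of Corollary~\ref{club}. By Proposition~\ref{regular}, $\kappa$ is regular in $V[G][\Gamma]$. Below, the successors of members of $C$ are those computed in $V$.

Let $\alpha=\kappa_v\in C$, and let $\beta$ be the next point of $C$. It comes from a measure sequence of length $0$. Take a condition in $\Gamma$ whose path contains $v$ and $\beta$. By Lemma~\ref{basic},
$$V[G][\Gamma]=V[G][\Gamma_0\times Q\times\Gamma_1],$$
where the three filters are generic for $\bR(b,v)$, $\bQ(\alpha,\beta)$ and $\bR(\beta,u)$. The first is omitted if $v=b$.

The product of the first two posets has a dense subset of size $\beta^+$. So over $V[G][\Gamma_1]$, every subset of $\beta^+$ in the final model has a name coded by a subset of $\beta^+$. By Corollary~\ref{prikry}, this name is in $V[G]$. Thus all subsets of $\beta^+$ in $V[G][\Gamma]$ lie in $V[G][Q][\Gamma_0]$.

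The poset $\bR(b,v)$ is $\alpha$-linked and has a dense subset of size ${\leq}\alpha^{++}$. By Lemma~\ref{preserve} and a count of names, forcing with it over $V[G][Q]$ preserves clauses $(\beth)$ and $(\gimel)$ of Lemma~\ref{local}. So these clauses hold in $V[G][\Gamma]$, for every pair of consecutive points of $C$.

It follows that in $V[G][\Gamma]$ the cardinals in $(\alpha,\beta]$ are exactly $\alpha^+$, $\alpha^{++}$ and $\alpha^{+3}$. The next two cardinals are $\beta^+$ and $\beta^{++}$. We have the following picture:
$$\begin{array}{c|ccc}
\lambda&\alpha^+&\alpha^{++}&\alpha^{+3}\\ \hline
\text{successor of $\lambda$}&\alpha^{++}&\alpha^{+3}&\beta^+\\
\text{length of a non-Galvin sequence at $\lambda$}&\alpha^{++}&\alpha^{+3}&\beta^+\\
2^\lambda&\alpha^{+3}&\beta^+&\beta^{++}
\end{array}$$
The last entry holds because $|\beta|=\alpha^{+3}$ and $2^\beta=\beta^{++}$. The other cardinals in $(\kappa_b,\kappa)$ are the limit points $\alpha$ of $C$. They are strong limit cardinals with $2^\alpha=\alpha^{++}$. In particular, $\kappa$ is inaccessible.

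Now force with $\Col(\omega,\kappa_b)$. This poset has size $\kappa_b$, so it preserves all of the above. It makes $\kappa_b^+=\aleph_1$ and $2^{\aleph_0}=\kappa_b^{++}=\aleph_2$. In the resulting model, Galvin's property fails at every infinite successor cardinal below $\kappa$, and $2^\mu=\mu^{++}$ for every infinite $\mu<\kappa$.

Let $\theta\leq\kappa$ be the least inaccessible cardinal of this model. Every regular uncountable cardinal below $\theta$ is a successor, because the limit cardinals are strong limits. So the sets of rank ${<}\theta$ form the required model of $\mathsf{ZFC}$.
\end{proof}

\section{The failure at a weakly inaccessible cardinal}\label{SecInacc}

At a weakly inaccessible $\lambda$, club guessing prevents the witnessing clubs from avoiding all ground model sets of some fixed size ${<}\lambda$ (compare \cite{BGP}). We ask instead that they avoid the ground model sets that are cofinal in a former inaccessible. The main task is then to keep the former inaccessibles stationary.

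\begin{proof}[Proof of Theorem B]
In this proof, ``inaccessible'' refers to $V$. For $I\s\theta$, let $\bE(I)$ be the Easton product of the posets $\Add(\rho,I)$ over the inaccessible $\rho<\lambda$. A condition is a partial function into $2$, defined on triples $(\rho,i,\varepsilon)$ with $i\in I$ and $\varepsilon<\rho$. We call $\rho$ the \emph{level} of the triple. For each inaccessible $\mu\leq\lambda$, a condition has fewer than $\mu$ triples of level ${\leq}\mu$. Let $\bE$ be the version of this poset with a single index, and let $a(i)\in\bE$ be the $i$-th section of $a$.

By Easton's theorem \cite[Chapter~15]{Jech}, $\bE(\theta)$ preserves cofinalities. It is also $\lambda$-cc. Indeed, given conditions $a_\mu$ for $\mu<\lambda$, we may assume that they belong to $\bE(\lambda)$. For inaccessible $\mu$ we have $a_\mu\cap V_\mu\in V_\mu$, so this restriction is constant on a stationary set. If $\mu<\mu'$ are in that set and $a_\mu\in V_{\mu'}$, then $a_\mu$ and $a_{\mu'}$ are compatible.

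A \emph{club term} now means a nice $\bE$-name for a closed subset of some $\gamma<\lambda$ which is forced to include no ground model set cofinal in an inaccessible cardinal. Such a name has size ${<}\lambda$. Club terms are again closed under adding a point and under mixing.

Define $\bS^*$ as in Definition~\ref{ASdef}, with $a\in\bE(\theta)$ and $|\dom(r)|<\lambda$. This poset has size $\theta$. It is $\lambda^+$-cc by the $\Delta$-system lemma, since $\lambda^{<\lambda}=\lambda$.

Call $M\prec\cH(\chi)$ \emph{suitable} if it contains $\bS^*$, the ordinal $\delta:=M\cap\lambda$ is inaccessible and not Mahlo, $|M|=\delta$, and $M$ is closed under ${<}\delta$-sequences. Every element of $\cH(\chi)$ belongs to a suitable model. To see this, build a continuous chain $\langle M_\xi\mid\xi<\lambda\rangle$ of elementary submodels of size ${<}\lambda$ such that $M_{\xi+1}$ contains all subsets of $M_\xi$. The $\xi$ with $M_\xi\cap\lambda=|M_\xi|=\xi$ form a club. If $\delta$ is the least inaccessible limit point of this club, then $M_\delta$ is suitable.

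\begin{claim}\label{master}
Let $M$ be suitable and let $r_0\in M$ be a pure part. There is $r\geq r_0$ such that, for each dense open $D\in M$, the set of $a$ for which $(a,r)$ extends a member of $D\cap M$ is dense in $\bE(\theta)$.
\end{claim}
\begin{proof}[Proof of claim]
Fix a club $Z\s\delta$ that contains no inaccessible. Let $\langle(a_\xi,D_\xi)\mid\xi<\delta\rangle$ list the pairs in $M$ that consist of a condition in $\bE(\theta)$ and a dense open subset of $\bS^*$. We build increasing pure parts $r_\xi$ for $\xi\leq\delta$, with $r_\xi\in M$ when $\xi<\delta$. We also build an increasing continuous sequence $\langle\delta_\xi\mid\xi<\delta\rangle$ in $Z$, such that the terms of $r_\xi$ are forced to be subsets of $\delta_\xi+1$. Put $\delta_\delta:=\delta$.

At a successor step, add the point $\delta_\xi+1$ to every term of $r_\xi$, obtaining $r_\xi^+$. Extend $(a_\xi,r^+_\xi)$ to some $(a'_\xi,r'_\xi)\in D_\xi\cap M$. Pick an inaccessible $\rho_\xi<\delta$ above $\delta_\xi$, above $|\dom(r_\xi)|$ and above all levels of $a'_\xi$. Strengthen $a'_\xi$ by giving the value $1$ to $(\rho_\xi,i,0)$ for each $i\in\dom(r_\xi)$. Define $r_{\xi+1}$ by mixing, as in step (4) of Lemma~\ref{reduction}. Then choose a large enough $\delta_{\xi+1}>\rho_\xi$ in $Z$.

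At a limit $\xi\leq\delta$, let $r_\xi(i)$ name the closure of the union of the earlier terms at $i$. As in \eqref{agree}, it is forced that $r_\xi(i)\cap(\delta_\eta+1)=r_\eta(i)$ whenever $\eta<\xi$ and $i\in\dom(r_\eta)$. So $r_\xi(i)$ meets the requirement for a club term at every inaccessible other than $\delta_\xi$. If $\xi<\delta$, then $\delta_\xi\in Z$ is not inaccessible, and nothing more is needed.

Let $\xi=\delta$, $i\in\dom(r_\delta)$ and $e\in\bE$. Choose $\xi_0<\delta$ such that $i\in\dom(r_{\xi_0})$ and $e$ uses no level in $[\delta_{\xi_0},\delta)$. Given $\xi_1\in(\xi_0,\delta)$, extend $e$ by the value $0$ at $(\rho_\eta,0)$ for all $\eta\in[\xi_0,\xi_1)$. This is a condition, because the limit points of these levels lie in $Z$. It forces $r_{\xi_1}(i)=r_{\xi_0}(i)$. So $e$ forces no ordinal of $(\delta_{\xi_0},\delta)$ into $r_\delta(i)$. Hence $r_\delta(i)$ is a club term.

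Put $r:=r_\delta$. Given $a\in\bE(\theta)$, the condition $a\cap M$ has all its levels below $\delta$. So it has size ${<}\delta$ and belongs to $M$. If $(a_\xi,D_\xi)=(a\cap M,D)$, then $a'_\xi\s M$ is compatible with $a$. Moreover, $(a'_\xi,r)$ extends $(a'_\xi,r'_\xi)\in D\cap M$.
\end{proof}

Let $G\s\bS^*$ be generic, let $c$ be its $\bE(\theta)$-part, and let $\langle C_i\mid i<\theta\rangle$ be the generic clubs. We draw two consequences from Claim~\ref{master}, each time taking $M$ to contain a given condition and a given name.

First, every sequence of ordinals of length ${<}\lambda$ lies in $V[c]$, since the dense sets that decide its entries belong to $M$. Together with the $\lambda^+$-cc, this shows that cofinalities are preserved.

Second, if $\dot C\in M$ names a club of $\lambda$, then $(\emptyset,r)$ forces that $\dot C\cap\delta$ is cofinal in $\delta$. So the inaccessibles below $\lambda$ remain stationary, and $\lambda$ is weakly Mahlo in $V[G]$.

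Now let $C\in V[G]$ be a club of $\lambda$. Pick an inaccessible $\delta<\lambda$ such that $x:=C\cap\delta$ is cofinal in $\delta$. Then $x\in V[c]$. By the $\lambda$-cc, $x$ has an $\bE(Y)$-name $\dot x$ for some $Y\in V$ of size ${<}\lambda$.

Suppose that $i\notin Y$ and that $(a,r)$ forces $\dot x$ to be a cofinal subset of $\delta$ included in $\dot C_i$. We may assume that $r(i)$ is forced to have a point above $\delta$. The ordinals that some extension of $a\res Y$ forces into $\dot x$ form a ground model set $y$ that is cofinal in $\delta$. The coordinate $i$ can be extended independently of those in $Y$, so $a(i)\Vdash y\s r(i)$. This contradicts the definition of a club term.

So $C\s C_i$ is possible only for $i\in Y$, and $\langle C_i\mid i<\theta\rangle$ is non-Galvin. An unbounded intersection of clubs is a club, so any $\lambda$ many of the $C_i$ have bounded intersection. In particular $2^\lambda\geq\theta$. Counting nice names gives $2^\lambda\leq(\theta^\lambda)^V=\theta$.
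\end{proof}

\section{Open problems}\label{SecOpen}

The failure of Galvin's property at the successor of a single strong limit singular cardinal has the strength of $o(\kappa)=\kappa^{++}$ \cite{BGGP}. We have not shown that the hypothesis of either of our theorems is optimal.

\begin{question}
What is the exact consistency strength of the failure of Galvin's property at every regular uncountable cardinal? Does an inaccessible cardinal suffice for a failure at a weakly inaccessible one?
\end{question}

We also do not know whether the two constructions can be combined.

\begin{question}
Can Galvin's property fail at every regular uncountable cardinal in a model that has a weakly inaccessible cardinal?
\end{question}

Finally, at the successor of a singular cardinal $\mu$, we have only shown that $\mu^+$ many of our clubs have bounded intersection. Our results leave open the question from \cite{BGP} of whether these intersections can all have size ${<}\mu$.

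\end{document}
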